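\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A_\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Sharp asymptotics of optimal Hardy weights]{Sharp asymptotics of optimal Hardy weights for elliptic operators on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study optimal Hardy weights for conductances $\lambda\le a\le 1$ on $\Z^d$, $d\ge3$. (1) Every such field has an optimal weight lying pointwise between $\lambda w_0$ and $w_0$, where $w_0$ is the standard optimal weight of the free Laplacian. Both constants are sharp. (2) For ergodic coefficients, with no mixing assumption, we find the leading asymptotics of the weight $w_G$ built from the Green's function. In this generality its $p$-th moments obey an inverse-square lower bound for all $p>0$, while the upper bound holds for every $\lambda$ exactly when $p\le1$. (3) For i.i.d.\ coefficients, the homogenized inverse-square weight is almost surely optimal after a change on a finite set. (4) For i.i.d.\ coefficients we identify the scaling limit of the spatial averages of $w_G$, answering a question of Keller and Lemm. On scale $R$ the fluctuations have size $R^{-1}$ in every dimension and are given by the corrector at the pole.
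\end{abstract}
\maketitle

\section{Introduction}

A Hardy inequality bounds a Dirichlet energy from below by a weighted square norm. The model is the weight $\frac{(d-2)^2}{4}|x|^{-2}$ on $\R^d$, which cannot be enlarged anywhere and admits no minimizer. Devyver, Fraas and Pinchover \cite{DFP} made these properties the definition of an \emph{optimal} weight and constructed such weights from Green's functions. Keller, Pinchover and Pogorzelski \cite{KPP1} did the same on graphs. For the free Laplacian on $\Z^d$, their weight is asymptotic to the classical one.

Keller and Lemm \cite{KL} studied this weight, called $w_G$, for variable coefficients $\lambda\le a\le1$. They proved inverse-square bounds, with unspecified constants, in three averaged forms: two-sided bounds over sectors, upper bounds on moments under a logarithmic Sobolev inequality, and lower bounds on moments of order $p>\frac12$ for coefficients that are smooth functions of i.i.d.\ Gaussians. They left open the scaling limit of $w_G$ after spatial averaging \cite[Section 4.2]{KL}.

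Later work has produced other optimal weights. Das, Keller and Pinchover \cite{DKP} obtain strictly positive ones from Green potentials. Hake, Keller and Pogorzelski \cite{HKP1,HKP2} use quotients of Riesz kernels. Combined with Gaussian heat kernel bounds, \cite[Theorem 3]{HKP2} gives, for uniformly elliptic coefficients, an optimal weight that is pointwise comparable to $|x|^{-2}$. These results do not identify constants for variable coefficients, and they do not describe $w_G$.

\subsection{Summary of main results}
We determine the sharp constants and the exact asymptotics.
\begin{itemize}
\item For general coefficients, there is an optimal weight between $\lambda w_0$ and $w_0$, where $w_0$ is the weight of the free Laplacian (Theorem \ref{thm:det}).
\item For ergodic coefficients, we find the limits of the sectorial averages of $w_G$ and its pointwise random asymptotics. Lower bounds on all moments follow (Theorem \ref{thm:erg}). Upper bounds on moments of order $p>1$ can fail without mixing (Theorem \ref{thm:counter}).
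\item For ergodic coefficients, there is an optimal weight that is almost surely asymptotic to the homogenized weight $w_h$. For i.i.d.\ coefficients it can be taken equal to $w_h$ outside a finite set (Theorem \ref{thm:point}).
\item For every i.i.d.\ law on $[\lambda,1]$, we find the scaling limit of the fluctuations of $w_G$ (Theorem \ref{thm:fluct}).
\end{itemize}

\subsection{Organization of the paper}
\begin{itemize}
\item \textbf{Section \ref{s:prelim}} fixes the setting and recalls some criticality theory.
\item \textbf{Sections \ref{s:det} and \ref{s:random}} state the results for general and for random coefficients.
\item \textbf{Sections \ref{s:detpf}--\ref{s:fluctpf}} prove the five theorems in order.
\item \textbf{Section \ref{s:rellich}} gives an application to Rellich inequalities.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Elliptic operators on $\Z^d$}
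Throughout, $d\ge3$ and $\lambda\in(0,1]$. Let $\A$ be the set of functions $a$ from the nearest-neighbor edges of $\Z^d$ to $[\lambda,1]$, with the product topology. The letter $z$ runs over the $2d$ unit vectors. We put $a_z(x)=a([x,x+z])$, $\nabla_zf(x)=f(x+z)-f(x)$ and $B_r=\{x\in\Z^d:|x|\le r\}$. On an edge $e=[x,y]$ with $y=x+e_j$, we write
\[
\nabla f(e)=f(y)-f(x),\qquad \bar f(e)=\tfrac12(f(x)+f(y)),\qquad f^\times(e)=f(x)f(y).
\]
Derivatives on $\R^d$ are denoted by $D$. Define
\[
Lf=-\sum_za_z\nabla_zf,\qquad Q(f,g)=\sum_ea\,\nabla f\,\nabla g,\qquad Q(f)=Q(f,f).
\]
Each edge is counted once, so our weights are half of those defined in \cite{KL}. Let $G(x,y)$ be the Green's function of $L$ and $G(x)=G(x,0)$. Gradients of $G$ act on the first variable. For $a\equiv1$ we write $\Delta,Q_0,G_0$ for $L,Q,G$.

For any $u$ and any finitely supported $\eta$, expanding the squares gives
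\begin{equation}\label{eq:gst}
Q(\eta u)=\sum_ea\,u^\times(\nabla\eta)^2+\sum_x\eta^2\,u\,Lu .
\end{equation}
For a cutoff with $|\nabla\eta|\le C/r$ this is Caccioppoli's inequality: the energy of $u$ on $\{\eta=1\}$ is at most $C\sum(r^{-2}u^2+|uLu|)$, summed over the support of $\eta$ and its neighbors.

We use the standard estimates of De Giorgi--Nash--Moser theory, see \cite{De}. Their constants depend only on $d$ and $\lambda$. First,
\begin{equation}\label{eq:NA}
G(x,y)\asymp(1+|x-y|)^{2-d},\qquad \sum_{x:\ r\le|x-y|\le2r}|\nabla_zG(x,y)|^2\le Cr^{2-d},
\end{equation}
where the second bound follows from the first by Caccioppoli's inequality. Second, there is $\alpha>0$ such that, if $Lu=0$ on $B_{2r}$, then
\begin{equation}\label{eq:holder}
|u(x)|+\Big(\frac r{|x-y|}\Big)^{\alpha}|u(x)-u(y)|\le C\Big(r^{-d}\sum_{B_{2r}}u^2\Big)^{1/2},\qquad x\ne y\in B_r .
\end{equation}
By \eqref{eq:NA} and the uniqueness of decaying solutions, $a\mapsto G(x,y)$ is continuous on $\A$.

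\subsection{Optimal Hardy weights}
A function $w\ge0$ is a \emph{Hardy weight} if $(Q-w)(f):=Q(f)-\sum wf^2\ge0$ for all finitely supported $f$. It is \emph{critical} if no other Hardy weight dominates it. We use the following facts \cite[Theorem 5.3]{KPP2}.
\begin{itemize}
\item[(C1)] A Hardy weight that is not critical can be increased at any prescribed vertex.
\item[(C2)] A Hardy weight is critical if and only if it has a \emph{null sequence}, that is, finitely supported $f_n$ with $f_n(0)=1$ and $(Q-w)(f_n)\to0$. In this case $Lv=wv$ has a unique positive solution with $v(0)=1$, the \emph{ground state}, and $f_n\to v$ pointwise.
\end{itemize}

\begin{definition}
A Hardy weight $w$ is \emph{optimal} if it is critical and its ground state satisfies $\sum wv^2=\infty$.
\end{definition}

The third condition of \cite{DFP,KPP1}, optimality near infinity, is then automatic \cite[Proposition 15]{HKP2}. It says that the inequality with weight $(1+\eps)w$ fails outside every finite set, for every $\eps>0$.

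Let $\eta_n(x)=\min\{1,(2-\log|x|/\log n)_+\}$. These cutoffs satisfy
\begin{equation}\label{eq:cut}
|\nabla_z\eta_n(x)|\le \frac{C}{(1+|x|)\log n},\qquad\sum_{x}(1+|x|)^{2-d}|\nabla_z\eta_n(x)|^2\to0 .
\end{equation}
The next lemma is standard. Part (ii) adapts an argument of Pinchover \cite{Pi}.

\begin{lemma}\label{lm:crit}
Let $w\ge0$, $v>0$ and $Lv=wv$.
\begin{itemize}
\item[(i)] The function $w$ is a Hardy weight. It is critical if $v\le C(1+|x|)^{1-d/2}$ or if $\sum(1+|x|)^{-2}v^2<\infty$.
\item[(ii)] If $u\le C(1+|x|)^{1-d/2}$ and $Lu\le wu$ outside a finite set $K$, then $u\le C'v$ for some $C'$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:gst}, $(Q-w)(f)=\sum av^\times(\nabla(f/v))^2$. Under either condition in (i), $\eta_nv/v(0)$ is a null sequence by \eqref{eq:cut}. For (ii), choose $C'>0$ so that $g=(u-C'v)_+$ vanishes on $K\cup\{0\}$. Then $Lg\le wg$ everywhere. By \eqref{eq:gst}, $(Q-w)(\eta_ng)\le\sum ag^\times(\nabla\eta_n)^2\to0$. So $g/v$ is constant, hence zero.
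\end{proof}

\subsection{Connection to the Green's function}
By \cite{KPP1}, the function
\begin{equation}\label{eq:wG}
w_G(x)=\frac{LG^{1/2}(x)}{G^{1/2}(x)}=\frac{1}{2G(x)}\Big(1_0(x)+\sum_za_z(x)\big(\nabla_zG^{1/2}(x)\big)^2\Big)
\end{equation}
is an optimal Hardy weight. We abbreviate $w_0=w_{G_0}$. By \cite[Theorem 7.2]{KPP1},
\[
w_0(x)=\frac{(d-2)^2}{4|x|^2}+O(|x|^{-3}).
\]
It has no zeros \cite[Appendix A]{KL}, so $w_0\asymp(1+|x|)^{-2}$.

\section{Sharp pointwise bounds for general coefficients}\label{s:det}

As explained in \cite{KL}, one cannot expect pointwise inverse-square bounds on $w_G$ that are uniform over $\A$. Other optimal weights do obey such bounds \cite{HKP2}. Our first result gives the best constants.

\begin{theorem}[Sharp deterministic bounds]\label{thm:det}
For every $a\in\A$ there is an optimal Hardy weight $w$ such that
\[
\lambda\,w_0(x)\le w(x)\le w_0(x),\qquad x\in\Z^d .
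\]
\end{theorem}

Neither constant can be improved, even near infinity. This follows from optimality near infinity, applied to $a\equiv\lambda$ and to $a\equiv1$. The weight comes from a category argument and is not explicit.

\section{Asymptotics for random coefficients}\label{s:random}

\subsection{Background from homogenization}
Let $\PP$ be a stationary and ergodic law on $\A$, with expectation $\av\cdot$. There is a random map $\Phi(x)=x+\phi(x)$ from $\Z^d$ to $\R^d$ such that $L\Phi=0$ and each $\nabla_z\phi$ is stationary, square integrable and centered. The \emph{corrector} $\phi$ is unique up to a random additive constant, and $\phi(x)=o(|x|)$ almost surely. See \cite{Bi,ADS}. The energy density and the homogenized matrix are
\[
M=\frac12\sum_za_z\,\nabla_z\Phi\otimes\nabla_z\Phi,\qquad a_h=\av{M(0)},\qquad\lambda\le a_h\le1 .
\]
Let $G_h$ be the Green's function of $L_h=-a_h:D^2$ on $\R^d$. It is a multiple of $(x\cdot a_h^{-1}x)^{1-d/2}$. For $x\ne0$ define
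\[
w_h(x)=\frac{(d-2)^2}{4\,x\cdot a_h^{-1}x},\qquad \hat w(x)=\frac{DG_h(x)\cdot M(x)DG_h(x)}{4G_h(x)^2}.
\]
Then
\[
Y_x:=\frac{\hat w(x)}{w_h(x)}=\frac{\xi\cdot M(x)\xi}{\xi\cdot a_h\xi},\qquad\xi=a_h^{-1}x .
\]
So $Y_x$ has mean one, and its law depends only on the direction of $x$.

\subsection{The weight $w_G$ for ergodic coefficients}

\begin{theorem}[Asymptotics of $w_G$]\label{thm:erg}
Let $\PP$ be stationary and ergodic.
\begin{itemize}
\item[(i)] Almost surely, for every bounded Jordan measurable $S\subset\R^d$,
\[
\lim_{R\to\infty}R^{2-d}\sum_{x\in RS\cap\Z^d}w_G(x)=\int_Sw_h .
\]
\item[(ii)] As $|x|\to\infty$, $\av{|w_G(x)-\hat w(x)|}=o(|x|^{-2})$. In particular, $\av{w_G(x)}\sim w_h(x)$.
\item[(iii)] For every $p>0$, $\liminf_{|x|\to\infty}\av{w_G(x)^p}/w_h(x)^p\ge\lambda$. Moreover,
\begin{equation}\label{eq:moments}
\av{w_G(x)^p}=\big(\av{Y_x^p}+o(1)\big)\,w_h(x)^p
\end{equation}
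if $p\le1$. This holds for all $p>0$ if $\PP$ satisfies the logarithmic Sobolev inequality of \cite[Section 4.1]{KL}.
\item[(iv)] If the coefficients are i.i.d., then $\av{w_G(x)^p}^{1/p}\asymp(1+|x|)^{-2}$ on all of $\Z^d$ for every $p>0$, with constants depending on $p$ and $\PP$.
\end{itemize}
\end{theorem}

In \cite{KL}, the lower bound on all of $\Z^d$ is proved for $d\ge5$. The next result shows that the restriction to $p\le1$ is necessary for upper bounds under ergodicity alone.

\begin{theorem}[Higher moments need mixing]\label{thm:counter}
Let $\lambda<1$, $\gamma=\frac4\pi\arctan\sqrt\lambda$ and $p\ge1/(1-\gamma)$. There is a stationary and ergodic law on $\A$ with
\[
\sup_x\,(1+|x|)^{2}\av{w_G(x)^p}^{1/p}=\infty .
\]
In particular, this occurs for any given $p>1$ once $\lambda$ is small enough.
\end{theorem}

We do not determine the exact threshold in $p$ for a fixed $\lambda$.

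\subsection{Optimal weights with deterministic asymptotics}
The random factor $Y_x$ disappears if one chooses a different optimal weight.

\begin{theorem}[Pointwise asymptotics with the sharp constant]\label{thm:point}\mbox{}
\begin{itemize}
\item[(i)] If $\PP$ is stationary and ergodic, then almost surely there is an optimal Hardy weight $w>0$ with $w(x)/w_h(x)\to1$ as $|x|\to\infty$.
\item[(ii)] If the coefficients are i.i.d., then almost surely there is an optimal Hardy weight $w>0$ with $w=w_h$ outside a finite set.
\end{itemize}
\end{theorem}

By (i) and optimality near infinity, almost surely every Hardy weight $\tilde w$ satisfies $\liminf_{|x|\to\infty}\tilde w/w_h\le1$, and equality is attained. The finite set in (ii) is needed even for $a\equiv1$, since the classical constant fails on $\Z^d\setminus\{0\}$ for $d\ge9$ \cite{Al,Li}.

\subsection{The scaling limit for i.i.d.\ coefficients}
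For i.i.d.\ coefficients there is a unique choice of the additive constant that makes $\phi$ stationary and centered \cite[Corollary 2.1]{GO}. We make this choice.

\begin{theorem}[Scaling limit]\label{thm:fluct}
Let the coefficients be i.i.d.\ with an arbitrary law on $[\lambda,1]$. Almost surely, for every $f\in C_c^\infty(\R^d\setminus\{0\})$,
\[
\lim_{R\to\infty}R\,\Big(R^{2-d}\sum_{x}f(x/R)\,w_G(x)-\int f\,w_h\Big)=-\phi(0)\cdot\int f\,Dw_h .
\]
\end{theorem}

\begin{remark}
(i) After spatial averaging, $w_G$ thus behaves like the randomly translated weight $w_h(\,\cdot-\phi(0))$. That correctors act at the pole is familiar from two-scale expansions of Green's functions \cite{AKM,BGO}.

(ii) The limit is nondegenerate unless $a$ is deterministic. Indeed, the covariance matrix of $\phi(0)$ is scalar by lattice symmetry. If it vanishes, then $L\Phi=0$ forces the independent variables $a_{e_1}(0)$ and $a_{-e_1}(0)$ to coincide.

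(iii) It was suggested in \cite{KL} to approach the problem through the Gaussian scaling limit of the corrector. By (ii), if $a$ is random and $\int fDw_h\ne0$, no deterministic centering leaves fluctuations of the central limit size $R^{-d/2}$. The contribution of the pole is larger. We do not study lower-order terms.
\end{remark}

\section{Proof of Theorem \ref{thm:det} for general coefficients}\label{s:detpf}

It is easy to find a critical weight between $\lambda w_0$ and $w_0$. The difficulty is to make $\sum wv^2$ diverge.

\subsection{Step 1: Weights that agree with $w_0$ near infinity}

\begin{lemma}\label{lm:picone}
Let $a\in\A$ and let $w\ge0$ equal $w_0$ outside a finite set. If $v>0$ solves $Lv=wv$, then $\sum w_0v^2=\infty$.
\end{lemma}

\begin{proof}
Suppose that the sum is finite. Put
\[
v_0=G_0^{1/2},\qquad\psi=\log\frac v{v_0},\qquad t=\log\frac{v_0(0)}{v_0}\ge0,
\]
and on edges put $b=v_0^\times$, $s=\nabla\psi$, $\tau=\nabla t$. On the edges at $x$ we have $b\asymp(1+|x|)^{2-d}$ and $|\tau|\le C/(1+|x|)$. Positive superharmonic functions have bounded ratios at neighboring vertices, so $s$ is bounded. The minimum principle gives $v\ge cG$, and our assumption gives $v\le C(1+|x|)$. Hence
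\begin{equation}\label{eq:psi}
|\psi(x)|\le C\log(2+|x|).
\end{equation}

From $w=Lv/v$ and $w_0=\Delta v_0/v_0$ we get
\[
G_0(x)(w-w_0)(x)=\sum_{y\sim x}b\,\Big[a\big(1-e^{\psi(y)-\psi(x)}\big)+(1-a)\big(1-e^{t(y)-t(x)}\big)\Big],
\]
with $a$ and $b$ evaluated on $[x,y]$. Summing against a finitely supported $\chi$ yields the Picone-type identity
\begin{equation}\label{eq:picone}
\sum_eJ\,\nabla\chi=\sum_eP\,\bar\chi+\sum_x\chi\,G_0(w-w_0),
\end{equation}
where
\begin{align*}
J&=b\,\big(a\sinh s+(1-a)\sinh\tau\big),\\
P&=2b\,\big(a(\cosh s-1)+(1-a)(\cosh\tau-1)\big).
\end{align*}
Since $\lambda\le a\le1$, we have $P\asymp b\,(s^2+(1-a)\tau^2)$. Therefore
\begin{equation}\label{eq:JP}
J^2\le CbP,\qquad|J-bs|\,|\tau|\le CP .
\end{equation}
For $\chi=\eta_n^2$, the first bound and \eqref{eq:picone} give
\[
\sum P\bar\chi\le C+C\Big(\sum P\bar\chi\Big)^{1/2}\Big(\sum b(\nabla\eta_n)^2\Big)^{1/2}.
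\]
By \eqref{eq:cut}, it follows that $\sum P<\infty$ and $\sum J\nabla(\eta_n^2)\to0$. So \eqref{eq:picone} holds for $\chi=1$, and hence for every $\chi$ that is constant outside a finite set.

Fix a smooth concave function $\theta$ with $\theta(\sigma)=\sigma$ for $\sigma\le0$ that is constant for $\sigma\ge1$. For large $T$ let $\chi_T=T+\theta(t-T)\ge0$. Then $|\nabla\chi_T|\le|\tau|$, and $\chi_T=t$ on the finite set where $w\ne w_0$. Write $\mathcal Kg(x)=\sum_{y\sim x}b\,(g(x)-g(y))$. By \eqref{eq:picone}, \eqref{eq:JP} and $P\ge0$,
\begin{equation}\label{eq:flux}
\sum_x\psi\,\mathcal K\chi_T=\sum_ebs\,\nabla\chi_T\ge\sum_eJ\,\nabla\chi_T-C\sum_eP\ge-C,
\end{equation}
uniformly in $T$.

The equation $\Delta G_0=1_0$ reads $\sum_{y\sim x}2b\sinh(t(y)-t(x))=1_0(x)$. Hence $\mathcal Kt=-\frac12 1_0+r$, where $r$ is the divergence of the summable edge function $b(\sinh\tau-\tau)$. In particular, $|r|\le C(1+|x|)^{-d-1}$ and $\sum r=0$. By Taylor's formula and concavity,
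\[
\mathcal K\chi_T=\theta'(t-T)\,\mathcal Kt+\nu_T,\qquad0\le\nu_T\le C(1+|x|)^{-d}\,1_{\{|t-T|\le C\}} .
\]
Since $\sum\mathcal K\chi_T=0$, we get $\sum\nu_T\to\frac12$. By \eqref{eq:psi}, $\sum|\psi\,\mathcal Kt|<\infty$, so \eqref{eq:flux} gives $\sum\nu_T\psi\ge-C$. Jensen's inequality now shows, for all large $T$,
\[
0<c\le\sum\nu_Te^{2\psi}\le C\sum_{|t-T|\le C}w_0v^2 .
\]
The right side tends to zero as $T\to\infty$, a contradiction.
\end{proof}

\subsection{Step 2: A category argument}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $\mathcal W$ be the set of Hardy weights for $a$ with $\lambda w_0\le w\le w_0$. It is compact and metrizable under pointwise convergence. It contains $\lambda w_0$ because $Q\ge\lambda Q_0$. Given $w\in\mathcal W$ and a finite set $K$, let $w^K$ maximize $\sum2^{-|x|}w'(x)$ among those $w'\in\mathcal W$ with $w'\ge w$ and $w'=w$ on $K$. By (C1), $w^K$ is critical or equals $w_0$ outside $K$.

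\emph{Case 1: some $w\in\mathcal W$ equals $w_0$ outside a finite set.} Then so does $w^\emptyset$. This weight is critical, also when $w^\emptyset=w_0$, because $Q\le Q_0$ and $w_0$ is critical for $Q_0$. By Lemma \ref{lm:picone} it is optimal.

\emph{Case 2: there is no such $w$.} Then every $w^K$ is critical, so the critical weights are dense in $\mathcal W$. The closed sets
\[
\mathcal S_k=\{w\in\mathcal W:\ w+k^{-1}1_0\text{ is a Hardy weight}\}
\]
are therefore nowhere dense. Next, let $\mathcal P_k$ be the set of $w\in\mathcal W$ for which $Lv=wv$ has a positive solution with $v(0)=1$ and $\sum w_0v^2\le k$. Such solutions have uniformly bounded ratios at neighboring vertices. So $\mathcal P_k$ is closed, by a diagonal argument and Fatou's lemma. Its elements are critical by Lemma \ref{lm:crit}.

We have $\lambda w_0\notin\mathcal P_k$. Indeed, $0\le\lambda(Q_0-w_0)\le Q-\lambda w_0$, so a null sequence for $Q-\lambda w_0$ is one for $Q_0-w_0$. The ground state would then be a multiple of $G_0^{1/2}$, whereas $\sum w_0G_0=\infty$. Thus each $w\in\mathcal P_k$ is the limit of the non-critical weights $(1-\eps)w+\eps\lambda w_0$, and $\mathcal P_k$ is nowhere dense.

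By Baire's theorem, some $w\in\mathcal W$ lies in no $\mathcal S_k$ and no $\mathcal P_k$. It is critical by (C1), and its ground state satisfies $\sum wv^2\ge\lambda\sum w_0v^2=\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:erg} for ergodic coefficients}\label{s:ergpf}

In this section, constants depend only on $d$ and $\lambda$. We use the ergodic theorem in the following form. If $X$ is a stationary integrable field, then almost surely $R^{-d}\sum g(x/R)X(x)\to\av{X(0)}\int g$ for all compactly supported Riemann integrable $g$.

Because $L\Phi=0$, the first-order term drops out of Taylor's formula. For smooth $F$ we obtain
\begin{equation}\label{eq:taylor}
L(F\circ\Phi)=-\sum_za_z\,(\nabla_z\Phi)^{\otimes2}:\int_0^1(1-\sigma)\,D^2F(\Phi+\sigma\nabla_z\Phi)\,d\sigma .
\end{equation}
We write $F_R(x)=F(\Phi(x)/R)$ and note that $|\nabla_z\Phi|^2\le C|M|$.

\subsection{Step 1: Convergence of $G$}
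The following fact is well known. We include the short proof.

\begin{lemma}\label{lm:G}
Almost surely, $R^{d-2}G(\lfloor Rx\rfloor,\lfloor Ry\rfloor)\to G_h(x-y)$ locally uniformly on $\{x\ne y\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:NA} and \eqref{eq:holder}, every sequence of scales has a subsequence along which there is a locally uniform limit $0\le\Gamma(x,y)\le C|x-y|^{2-d}$. Let $F,g\in C_c^\infty(\R^d)$. Since $\phi$ is sublinear, $F_R$ is supported in a ball of radius $O(R)$. By \eqref{eq:taylor}, $R^2LF_R=-M:D^2F(\cdot/R)+o(1)|M|$ there. We pass to the limit in
\[
R^{-d}\sum_yg(y/R)F_R(y)=R^{-d}\sum_x\Big(R^{-2}\sum_yG(x,y)g(y/R)\Big)R^2LF_R(x).
\]
The bracket is uniformly close to $(\Gamma g)(x/R)$, so the ergodic theorem gives $\int gF=\int(\Gamma g)L_hF$. Thus $L_h(\Gamma g)=g$. As $\Gamma g$ vanishes at infinity, $\Gamma g=G_h*g$.
\end{proof}

\subsection{Step 2: Convergence of $\nabla G$}
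Let $A_R=\{x\in\Z^d:R/2\le|x|\le2R\}$, and define
\begin{gather*}
E_z(x,y)=\nabla_zG(x,y)-DG_h(x-y)\cdot\nabla_z\Phi(x),\qquad\Lambda_R=1+R^{-d}\sum_{B_{4R}}|M|,\\
\delta_R=\frac{1+\max_{B_{4R}}|\phi|}R+R^{d-2}\max_{\substack{R/4\le|x|\le4R\\|y|\le R/8}}|G(x,y)-G_h(x-y)| .
\end{gather*}
Almost surely, $\delta_R\to0$ and $\Lambda_R$ stays bounded. The family $(\Lambda_R)_{R\ge1}$ is uniformly integrable.

\begin{lemma}\label{lm:grad}
If $\delta_R\le c$, then for all $y\in B_{R/8}$,
\begin{equation}\label{eq:E}
R^{d-2}\sum_{x\in A_R}E_z(x,y)^2\le C\delta_R\Lambda_R .
\end{equation}
Moreover, $\av{E_z(x,0)^2}=o(|x|^{2-2d})$ as $|x|\to\infty$.
\end{lemma}

Quantitative versions of the second statement are known for independent coefficients \cite{MoO,GM}. To avoid mixing assumptions we average over the pole, a device used for upper bounds in \cite{DD,CGO}.

\begin{proof}
Let $F=G_h(\cdot-y)$ and $u=G(\cdot,y)-F\circ\Phi$. On $\{R/3\le|x|\le3R\}$ we have $|u|\le CR^{2-d}\delta_R$, and $|Lu|\le CR^{-d}|M|$ by \eqref{eq:taylor}. Caccioppoli's inequality gives $\sum_{A_R}|\nabla_zu|^2\le CR^{2-d}\delta_R\Lambda_R$. On $A_R$ we also have
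\[
|\nabla_z(F\circ\Phi)-DF\cdot\nabla_z\Phi|\le CR^{1-d}\delta_R|M|^{1/2}.
\]
This proves \eqref{eq:E}.

For $x\in A_R$, the function $y\mapsto\nabla_zG(x,y)$ is harmonic on $B_{R/8}$. Put
\[
H(x)^2=R^{-d}\sum_{y\in B_{R/8}}|\nabla_zG(x,y)|^2+R^{2-2d}|M(x)| .
\]
By \eqref{eq:NA}, $R^{d-2}\sum_{A_R}H^2\le C\Lambda_R$. By \eqref{eq:holder}, for $y,y'\in B_{R/16}$,
\[
|E_z(x,y)|\le CH(x),\qquad|E_z(x,y)-E_z(x,y')|\le C(|y-y'|/R)^\alpha H(x).
\]
Consider $S_R=R^{d-2}\sum_{x\in A_R}\max_{y\in B_{R/16}}E_z(x,y)^2$. The first bound gives $S_R\le C\Lambda_R$. The second, with \eqref{eq:E} applied on an $\eps R$-net, gives $S_R\le C(\eps^{-d}\delta_R+\eps^{2\alpha})\Lambda_R$ for large $R$. Hence $S_R\to0$ almost surely, and in $L^1$ by uniform integrability. Finally, for $|x|=R$, stationarity yields
\[
\av{E_z(x,0)^2}=\frac1{|B_{R/16}|}\sum_{y\in B_{R/16}}\av{E_z(x+y,y)^2}\le CR^{2-2d}\av{S_R}.\qedhere
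\]
\end{proof}

\subsection{Step 3: Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
For $x\ne0$, formula \eqref{eq:wG} reads
\[
w_G=\frac1{8G_h^2}\sum_za_z\kappa_z(\nabla_zG)^2,\qquad\kappa_z(x)=\frac{4G_h(x)^2}{G(x)\big(G(x)^{1/2}+G(x+z)^{1/2}\big)^2}.
\]
The $\kappa_z$ are bounded, and $|\kappa_z-1|\le C\delta_R$ on $A_R$. With $E_z=E_z(x,0)$ we get
\begin{equation}\label{eq:diff}
|w_G-\hat w|\le C\sum_z\Big(|x|^{2d-4}E_z^2+|x|^{d-3}|E_z||M|^{1/2}+|x|^{-2}|\kappa_z-1||M|\Big).
\end{equation}

(i) By \eqref{eq:E}, \eqref{eq:diff} and the Cauchy--Schwarz inequality, for large $R$,
\begin{equation}\label{eq:L1}
R^{2-d}\sum_{A_R}|w_G-\hat w|\le C\delta_R^{1/2}\Lambda_R .
\end{equation}
With the ergodic theorem for $M$, this proves (i) for sets $S$ at positive distance from the origin. Testing the Hardy inequality with a cutoff gives $\sum_{B_r}w_G\le Cr^{d-2}$ for $r\ge1$. So the ball $B_{\eps R}$ contributes only $O(\eps^{d-2})$, and (i) follows.

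(ii) Take expectations in \eqref{eq:diff}. Lemma \ref{lm:grad} handles the first two terms. In the third, $\kappa_z(x)\to1$ boundedly and almost surely, while the $|M(x)|$ are uniformly integrable.

(iii) Let $Z_x=w_G(x)/w_h(x)$. For $p\le1$ we have $|\av{Z_x^p}-\av{Y_x^p}|\le\av{|Z_x-Y_x|}^p\to0$, which is \eqref{eq:moments}. Since $a\ge\lambda$, $a_h\le1$ and $\av{\nabla_z\Phi}=z$, Jensen's inequality gives $\langle Y_x^{1/2}\rangle\ge\sqrt\lambda$. For $0<p<1$ it follows that
\[
\lambda\le\langle Y_x^{1/2}\rangle^2\le\av{Y_x^p}\langle Y_x^{1-p}\rangle\le\av{Y_x^p}.
\]
For $p\ge1$ we use $\av{Z_x^p}\ge\av{Z_x}^p\to1$. This proves the lower bound.

Under the logarithmic Sobolev inequality, $\sup_x\av{Z_x^q}<\infty$ for all $q$, by \cite[Section 4.1]{KL} and \cite{MaO}. As $Z_{nx}\to Y_x$ in law when $n\to\infty$, the $Y_x$ obey the same bounds. By interpolation, $Z_x-Y_x\to0$ in every $L^q$, and \eqref{eq:moments} follows.

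(iv) I.i.d.\ laws satisfy the logarithmic Sobolev inequality \cite[Lemma 1]{MaO}. By (iii), it remains to show $\av{w_G(x)^p}>0$ for each $x$. The support of $\PP$ contains a constant field, for which $w_G(x)$ is a positive multiple of $w_0(x)>0$. The claim follows because $a\mapsto w_G(x)$ is continuous.
\end{proof}

\section{Proof of Theorem \ref{thm:counter} on higher moments}

Let $\mathcal M$ be the compact convex set of all stationary laws on $\A$. Define
\[
T(\PP)=\sup_x\,(1+|x|)^{2p}\av{w_G(x)^p}.
\]

\subsection{Step 1: $T$ is unbounded on $\mathcal M$}
We use the checkerboard singularity of Kellogg \cite{Ke}. On $\R^d$, let $A=1$ where $x_1x_2>0$ and $A=\lambda$ elsewhere. In polar coordinates $(r,\vartheta)$ for $(x_1,x_2)$, put
\[
U=r^\gamma\begin{cases}\cos\big(\gamma(\vartheta-\frac\pi4)\big),&0\le\vartheta\le\frac\pi2,\\[2pt]-\cot(\frac{\gamma\pi}4)\sin\big(\gamma(\vartheta-\frac{3\pi}4)\big),&\frac\pi2\le\vartheta\le\pi,\end{cases}
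\]
and extend by $U(-x)=-U(x)$. Since $\tan^2(\gamma\pi/4)=\lambda$, both $U$ and its flux are continuous across the interfaces. So $U\in H^1_{\rm loc}$ solves $\operatorname{div}(A\,DU)=0$. Since $p(1-\gamma)\ge1$, $|DU|^{2p}$ is not integrable near the origin.

Suppose that $T$ is bounded. Consider the $20n$-periodic field whose value on each edge with midpoint in $[-10n,10n)^d$ is the value of $A$ at that midpoint. A uniform random shift of this field has a law in $\mathcal M$. By \eqref{eq:wG} and \eqref{eq:NA}, $w_G\ge c(1+|x|)^{2d-4}|\nabla_zG|^2$. The bound on $T$ therefore implies that the Green's function of the periodic field satisfies
\begin{equation}\label{eq:per}
n^{-2d}\sum_{x\in B_n}\ \sum_{2n\le|y|\le5n}|\nabla_zG(x,y)|^{2p}\le Cn^{2p(1-d)} .
\end{equation}

Let $u_n$ be harmonic on $B_{6n}$ for this field and equal to $U(\cdot/n)$ outside. On $B_{7n}$ it is uniformly bounded and has energy $O(n^{d-2})$, by comparison with $U(\cdot/n)$. So the multilinear interpolations of $u_n(n\,\cdot)$ are bounded in $H^1$. The rescaled coefficients converge to $A$ almost everywhere. Hence any weak limit solves the same Dirichlet problem as $U$ in the ball of radius $6$, and it equals $U$.

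Let $\eta$ be a cutoff between $B_{3n}$ and $B_{4n}$. For $x\in B_n$ put $h(y)=\nabla_zG(x,y)$. Then
\[
\nabla_zu_n(x)=Q(h,\eta u_n)-Q(u_n,\eta h)=\sum_ea\,\nabla\eta\,(\bar u_n\nabla h-\bar h\nabla u_n).
\]
Caccioppoli's inequality for $h$ and $u_n$ gives
\[
|\nabla_zu_n(x)|\le Cn^{d-2}\Big(n^{-d}\sum_{2n\le|y|\le5n}|\nabla_zG(x,y)|^2\Big)^{1/2}.
\]
By Jensen's inequality and \eqref{eq:per}, $n^{-d}\sum_{B_n}|n\nabla_zu_n|^{2p}\le C$. In the limit, $DU\in L^{2p}$ near the origin, a contradiction.

\subsection{Step 2: Passing to one ergodic law}
The sets $\{T\le k\}$ are closed, because $a\mapsto w_G(x)$ is continuous. Suppose that one of them has an interior point $\PP_0$. Then, for some $\eps>0$, it contains $(1-\eps)\PP_0+\eps\PP$ for all $\PP\in\mathcal M$. This gives $T\le k/\eps$ on $\mathcal M$, contrary to Step 1. So $\{T=\infty\}$ is a dense $G_\delta$ set. The ergodic laws are dense in $\mathcal M$ \cite[Chapter 14]{Ge}, and as its extreme points they form a $G_\delta$ set. By Baire's theorem the two sets meet. \qed

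\section{Proof of Theorem \ref{thm:point} on pointwise asymptotics}\label{s:pointpf}

From now on, constants may depend on the realization. As in \cite{BDK,HKP1,HKP2}, we divide a charge by its Green potential. We take the charge from the homogenized problem.

\subsection{Ergodic coefficients}
Let $\rho(x)=(x\cdot a_h^{-1}x)^{1/2}$. For $0<\beta<d-2$ put $c_\beta=\beta(d-2-\beta)$. On $\R^d$ we have $L_h\rho^{-\beta}=c_\beta\rho^{-\beta-2}$, and so $\rho^{-\beta}=c_\beta\,G_h*\rho^{-\beta-2}$. On the lattice we redefine $\rho(0)=1$, so that $\rho\ge1$, and set
\[
u_\beta(x)=c_\beta\sum_yG(x,y)\rho(y)^{-\beta-2},\qquad\text{so that}\quad Lu_\beta=c_\beta\rho^{-\beta-2}.
\]
Let $R=|x|$ be large. By \eqref{eq:NA}, the regions $|y|<\eps R$, $|y-x|<\eps R$ and $|y|>R/\eps$ contribute at most $C(\eps^{d-2-\beta}+\eps^2+\eps^\beta)R^{-\beta}$. On the rest we apply Lemma \ref{lm:G} and obtain a Riemann sum. Hence, almost surely,
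\begin{equation}\label{eq:ubeta}
u_\beta(x)=(1+o(1))\,\rho(x)^{-\beta}.
\end{equation}
Take $\beta_0=(d-2)/2$, so that $w_h=c_{\beta_0}\rho^{-2}$. The weight $w=Lu_{\beta_0}/u_{\beta_0}$ is positive and $w/w_h\to1$. It is critical by Lemma \ref{lm:crit}, and $wu_{\beta_0}^2\asymp\rho^{-d}$ is not summable. This proves (i).

\subsection{I.i.d.\ coefficients}
We use two known results. First, $\phi(0)$ has all moments \cite[Proposition 2.1]{GO}. Second, for each $\eps>0$ there is a random radius with stretched exponential tails beyond which $|G(x)-G_h(x)|\le C|x|^{1-d+\eps}$, with $C$ deterministic \cite[Theorem 2, with $\mathfrak p=1$]{DG}.

Fix $\eps=1/10$. By stationarity and the Borel--Cantelli lemma, the radius for the pole $y$ is at most $C(1+|y|)^\eps$. Inside that radius we use \eqref{eq:NA}. Thus, almost surely, for all $x\ne y$,
\begin{equation}\label{eq:quant}
|\phi(x)|\le C(1+|x|)^\eps,\qquad|G(x,y)-G_h(x-y)|\le C(1+|y|)^\eps|x-y|^{1-d+\eps}.
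\end{equation}
By the symmetry of $G$, replacing $G$ by $G_h$ in the terms $y\ne x$ of $u_{\beta_0}(x)$ costs $O(|x|^{-\beta_0-1+2\eps})$. Replacing the sum by the integral costs at most
\[
C\sum_y\frac{(1+|x-y|)^{-1}+(1+|y|)^{-1}}{(1+|x-y|)^{d-2}(1+|y|)^{\beta_0+2}}\le C|x|^{-\beta_0-1/2}.
\]
Hence $(L-w_h)u_{\beta_0}=O(\rho^{-\beta_0-5/2})$.

Let $\beta_1=\beta_0+\frac14<d-2$. Then $c_{\beta_1}=c_{\beta_0}-\frac1{16}$. By \eqref{eq:ubeta}, the functions $u_\pm=u_{\beta_0}\pm u_{\beta_1}$ satisfy
\[
(L-w_h)u_\pm=\big(\mp\tfrac1{16}+o(1)\big)\rho^{-\beta_0-9/4}.
\]
So $Lu_-\ge w_hu_-$ and $Lu_+\le w_hu_+$ outside some ball $B_r$. Moreover, $u_-$ is the Green potential of a positive charge, since $\rho\ge1$ and $c_{\beta_1}<c_{\beta_0}$. Thus $Lu_-/u_-$ is a positive Hardy weight.

Lower this weight to $w_h$ outside $B_r$. Then raise it at the origin as far as the Hardy inequality permits. The resulting weight $w$ is critical by (C1). By Lemma \ref{lm:crit}(ii), its ground state satisfies $v\ge cu_+\ge c\rho^{1-d/2}$. Hence $\sum wv^2=\infty$, which proves (ii). \qed

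\section{Proof of Theorem \ref{thm:fluct} for i.i.d.\ coefficients}\label{s:fluctpf}

In the continuum, $w_h=\frac14L_h\log G_h$ away from the origin. We use a lattice version of this identity to move $L$ onto the test function, and then expand to first order in $1/R$. All bulk terms of that order vanish by reflection symmetry. We keep $\eps=1/10$ and use \eqref{eq:quant}, which gives $\delta_R=O(R^{-1+2\eps})$.

\subsection{Step 1: A vector potential for the energy density}
Let $\xi$ be a unit vector and $X=\sum_ja_{e_j}(\xi\cdot\nabla_{e_j}\Phi)^2$. By \cite[Theorem 2.1]{GO},
\[
\operatorname{Var}\Big(\sum_x\eta(x)X(x)\Big)\le Cr^{-d}
\]
whenever $\eta\ge0$ has sum one, is supported in $B_r$, and satisfies $|\nabla\eta|\le Cr^{-d-1}$. The Fourier transform of $\eta$ has modulus at least $\frac12$ for $|k|\le c/r$. So the spectral measure of $X-\av X$ gives this ball mass $O(r^{-d})$. As $d\ge3$, it integrates $|k|^{-2}$.

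The field $\xi\cdot M\xi$ differs from $X$ by the divergence of a stationary square integrable field. By polarization, the spectral measures of all entries of $M-a_h$ also integrate $|k|^{-2}$. Hence the stationary matrix fields
\[
\Theta_z=\lim_{\sigma\downarrow0}\nabla_z(\sigma+\Delta)^{-1}(M-a_h)
\]
exist as limits in $L^2(\PP)$. They satisfy $\Theta_z(x)=-\Theta_{-z}(x+z)$ and $-\sum_z\Theta_z=M-a_h$. Therefore
\begin{equation}\label{eq:parts}
\sum_x(M-a_h):g=\frac12\sum_{x,z}\Theta_z:\nabla_zg\qquad\text{whenever }\sum_{x,z}|\Theta_z||g|<\infty .
\end{equation}

The reflection $x\mapsto-x$ of the coefficient field preserves $\PP$. By uniqueness, it turns $\phi(x)$ into $-\phi(-x)$. At the origin it therefore turns $a_z,\nabla_z\Phi,M,\Theta_z$ into $a_{-z},-\nabla_{-z}\Phi,M,\Theta_{-z}$. Consequently the integrable stationary fields
\begin{equation}\label{eq:odd}
M\otimes\phi,\qquad N:=M\otimes\phi+\frac16\sum_za_z(\nabla_z\Phi)^{\otimes3},\qquad\sum_z\Theta_z\otimes z,\qquad\sum_z\Theta_z\otimes\nabla_z\Phi
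\end{equation}
change sign there. They all have mean zero.

\subsection{Step 2: Homogenization with error $o(1/R)$}
Recall that $F_R=F(\Phi/R)$.

\begin{lemma}\label{lm:second}
Almost surely,
\[
I_R:=R^{-d}\sum_xU_R(x)\big(R^2LF_R(x)-(L_hF)(x/R)\big)=o(R^{-1})
\]
in each of the following cases.
\begin{itemize}
\item[(a)] $U_R=\log(R^{d-2}G)$ and $F\in C_c^\infty(\R^d\setminus\{0\})$.
\item[(b)] $U_R=R^{d-2}G$, and $F$ is smooth with $|D^kF(x)|\le C(1+|x|)^{2-d-k}$ for $k\le4$.
\end{itemize}
\end{lemma}

\begin{proof}
We expand \eqref{eq:taylor} around $x/R$ and use \eqref{eq:quant}:
\begin{align*}
R^2LF_R(x)={}&-M:D^2F(x/R)-R^{-1}N:D^3F(x/R)\\
&+O\big(R^{-2}(1+|x|)^{4\eps}(1+|x|/R)^{-d-2}\big).
\end{align*}
In case (a) only $|x|\asymp R$ matters, and $U_R$ is bounded there. In both cases the remainder contributes $O(R^{-2+4\eps})$ to $I_R$. By \eqref{eq:parts},
\[
-RI_R=R^{-d}\sum_x\Big(U_R\,N:D^3F(x/R)+\frac R2\sum_z\Theta_z:\nabla_z\big[U_R\,D^2F(\cdot/R)\big]\Big)+o(1).
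\]

First restrict the sum to $\sigma R\le|x|\le R/\sigma$, with $\sigma>0$ fixed. Let $U=\log G_h$ in case (a) and $U=G_h$ in case (b). By Lemma \ref{lm:G}, $U_R-U(\cdot/R)\to0$ uniformly on this region. By \eqref{eq:E}, $R\nabla_zU_R-DU(\cdot/R)\cdot\nabla_z\Phi\to0$ in the mean square over the region. Up to $o(1)$, the restricted sum is thus an average of the fields \eqref{eq:odd} against continuous functions of $x/R$. It tends to zero by the ergodic theorem. This settles case (a).

In case (b), the ergodic theorem gives $\sum_{B_r}(|N|+|\Theta_z|^2)\le Cr^d$ for $r\ge1$. By \eqref{eq:NA} and the Cauchy--Schwarz inequality, the shell $r\le1+|x|<2r$ contributes at most $C(r/R)(1+r/R)^{-d}$. The dyadic shells that cover the complement of the region above therefore contribute $O(\sigma)$. Let $\sigma\to0$.
\end{proof}

\subsection{Step 3: The contribution of the pole}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
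Let $X_R=R^{2-d}\sum f(x/R)w_G(x)$. We first replace $f(x/R)$ by
\[
f_R(x)=f(x/R)+R^{-1}\phi(x)\cdot Df(x/R)+O(R^{-2+2\eps}).
\]
All terms are supported in $|x|\asymp R$. By \eqref{eq:L1} and \eqref{eq:quant},
\[
R^{2-d}\sum_x\phi\cdot Df(x/R)\,w_G=R^{2-d}\sum_x\phi\cdot Df(x/R)\,\hat w+O(R^{-1/2+2\eps}).
\]
This tends to zero because $\av{M\otimes\phi}=0$. Hence $X_R=R^{2-d}\sum f_Rw_G+o(R^{-1})$.

Next, let $s_z=\nabla_z\log G$. Away from the origin, $LG=0$ says that $\sum_za_z(e^{s_z}-1)=0$. Therefore
\[
w_G-\tfrac14L\log G=\sum_za_z\Big(1-e^{s_z/2}+\frac{s_z}4+\frac{e^{s_z}-1}4\Big)=\sum_za_z\Big(\frac{s_z^3}{48}+O(s_z^4)\Big).
\]
For $|x|\asymp R$, both $s_z$ and $\nabla_zf_R$ are $O(R^{-1+\eps})$ by \eqref{eq:quant}. The cubic term is antisymmetric on edges, so
\[
\sum_{x,z}f_R\,a_zs_z^3=-\frac12\sum_{x,z}a_zs_z^3\,\nabla_zf_R=O(R^{d-4+4\eps}).
\]
The quartic term obeys the same bound. We sum by parts and apply Lemma \ref{lm:second}(a) to obtain
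\[
X_R=\frac14R^{-d}\sum_x\log\big(R^{d-2}G(x)\big)\,(L_hf)(x/R)+o(R^{-1}).
\]

By \eqref{eq:quant}, for $|x|\asymp R$,
\[
\log\big(R^{d-2}G(x)\big)=\log G_h(x/R)-1+\frac{R^{d-2}G(x)}{G_h(x/R)}+O(R^{-2+2\eps}).
\]
Riemann sums of smooth compactly supported functions have error $O(R^{-2})$. So the first two terms contribute $\frac14\int(\log G_h-1)L_hf=\int fw_h$, up to that error. For the third term let $F=G_h*(L_hf/G_h)$, to which Lemma \ref{lm:second}(b) applies. We get
\[
X_R=\int fw_h+\frac14\sum_xG(x)LF_R(x)+o(R^{-1}).
\]
For fixed $R$, $LF_R=O(|x|^{-d+2\eps})$. So both $F_R$ and the Green potential of $LF_R$ vanish at infinity, and they agree by the maximum principle. The last sum thus equals
\[
F_R(0)=F(0)+R^{-1}\phi(0)\cdot DF(0)+O(R^{-2}).
\]
Finally,
\[
F(0)=\int L_hf=0,\qquad DF(0)=-\int(D\log G_h)\,L_hf=-4\int f\,Dw_h .
\]
This proves Theorem \ref{thm:fluct}.
\end{proof}

\section{Application to Rellich inequalities}\label{s:rellich}

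The $|x|^{-4}$-scaling of Rellich weights is obtained in \cite{KL} in a probabilistic sense. The potentials of Section \ref{s:pointpf} give a pointwise version for $L$, with the constant of Rellich's classical inequality.

\begin{proposition}
Let $d\ge5$ and let $\PP$ be stationary and ergodic. Almost surely there is $W>0$ such that $\sum(Lf)^2\ge\sum Wf^2$ for all finitely supported $f$, and
\[
W(x)=\Big(\frac{d^2(d-4)^2}{16}+o(1)\Big)(x\cdot a_h^{-1}x)^{-2}.
\]
\end{proposition}

\begin{proof}
Let $\beta=(d-4)/2$, so that $c_\beta=c_{\beta+2}=d(d-4)/4$. Let $\mathcal G$ be the operator with kernel $G(x,y)$, and put $u=\mathcal G^2\rho^{-\beta-4}$. Two applications of \eqref{eq:ubeta} give $u=(c_\beta^{-2}+o(1))\rho^{-\beta}$. So $W=\rho^{-\beta-4}/u$ has the stated asymptotics. The symmetric positive kernel $W^{1/2}\mathcal G^2W^{1/2}$ fixes the positive function $W^{1/2}u$. By Schur's test it has norm at most one on $\ell^2$, and hence so does $W^{1/2}\mathcal G$. Apply this operator to $Lf$.
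\end{proof}

\end{document}
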